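\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,bm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Tank-treading, trembling and tumbling]{Tank-Treading, Trembling and Tumbling of a Nearly Spherical Inextensible Vesicle in Stokes Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

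\begin{abstract}
Consider a closed, locally inextensible membrane with bending energy, placed in a shear flow or another planar linear Stokes flow in two or three dimensions. We determine its basic long-time motions when the excess area is small, allowing the viscosity contrast to diverge as the excess area vanishes. In weak flows, we prove that the free boundary problem has an exponentially attracting invariant sphere, on which the dynamics is a small perturbation of the equation derived formally by Lebedev, Turitsyn and Vergeles. In three dimensions we deduce that tank-treading, trembling and tumbling all occur as nonlinearly stable solutions. We find the boundary of the tank-treading region and show that trembling is born in a supercritical Hopf bifurcation. In two dimensions there is a single transition, from tank-treading to tumbling. Finally, below an explicit viscosity contrast, a stable tank-treading state exists at every shear rate.
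\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Model Formulation}
A vesicle is a viscous drop enclosed by a membrane that resists bending and cannot be stretched. It is a standard model for a red blood cell, and the most studied question about it is how it moves in shear flow. Experiments show three motions \cite{KS,DKS}. In \emph{tank-treading}, the shape is steady while the membrane circulates around it. In \emph{tumbling}, the long axis turns over periodically. In \emph{trembling}, also called vacillating-breathing, the shape oscillates without turning over. Our goal is to derive these motions, and the transitions between them, from the equations of motion.

Let $d\in\{2,3\}$ and let $\Gamma_t\subset\R^d$ be a closed hypersurface with interior $\Omega_1$, exterior $\Omega_2$, outward normal $\bm n$ and curvature $H=\nabla_\Gamma\cdot\bm n$. The viscosity is $\mu_1=\mu>0$ in $\Omega_1$ and $\mu_2=1$ in $\Omega_2$. The stress in $\Omega_i$ is $\Sigma=\mu_i(\nabla\bm u+\nabla\bm u^T)-p\mathbb I$. The bending energy is $\kappa W$, where $\kappa>0$ and $W=\frac12\int_\Gamma H^2$. The first variation of $W$ is
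\[
\mf w=-\Delta_\Gamma H-H|\nabla_\Gamma\bm n|^2+\tfrac12H^3 .
\]
With $\jump{\cdot}$ denoting the interior value minus the exterior value, the equations are
\begin{equation}\label{e:model}
\begin{aligned}
&\nabla\cdot\Sigma=0,\quad\nabla\cdot\bm u=0&&\text{in }\R^d\setminus\Gamma_t,\\
&\jump{\bm u}=0,\quad\jump{\Sigma\bm n}=-\kappa\mf w\bm n+\nabla_\Gamma\sigma-\sigma H\bm n,\quad\nabla_\Gamma\cdot\bm u=0&&\text{on }\Gamma_t,
\end{aligned}
\end{equation}
and $\Gamma_t$ moves with normal velocity $\bm u\cdot\bm n$. The tension $\sigma$ is the Lagrange multiplier for the constraint $\nabla_\Gamma\cdot\bm u=0$. At infinity we require $p\to0$ and $\bm u-\bm u^\infty\to0$, where
\[
\bm u^\infty=s(x_2,x_1,0)+\omega(x_2,-x_1,0),\qquad s>0,\quad\omega\geq0 .
\]
The last component is omitted if $d=2$. Simple shear with shear rate $2s$ is the case $\omega=s$.

Volume and area are conserved. We take the volume to be that of the unit ball, write $\Sp$ for the unit sphere, and define $\ve>0$ by
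\begin{equation}\label{e:area}
|\Gamma_t|=|\Sp|+\tfrac{d+1}2\ve^2 .
\end{equation}

The existing theory of \eqref{e:model} in shear flow is formal or numerical. Keller and Skalak \cite{KeS} assumed a fixed ellipsoidal shape. Expansions for small $\ve$ were developed by Seifert \cite{Sei}, Misbah \cite{Mis} and Vlahovska and Gracia \cite{VG}, and for $d=2$ in \cite{FLSG}. The work closest to ours is that of Lebedev, Turitsyn and Vergeles \cite{LTV1,LTV2}. They kept the cubic term of the bending energy, discarded all harmonics of degree above two, and obtained a phase diagram with two parameters. The range of validity of this truncation has been disputed \cite{KFM,FBM}.

The rigorous results we know concern a fluid with no imposed flow. Kuo, Lai, Mori and Rodenberg \cite{KLMR} solved the tension determination problem for $d=2$. They showed that it degenerates at the circle, through an eigenvalue that is in general of order $\ve^2$. Garc\'ia-Ju\'arez, Kuo and Mori \cite{GKM} proved local well-posedness for $d=2$, and Zhou \cite{Zhou} treated open filaments. For $d=3$, with membrane viscosity, local well-posedness and the stability of local energy minimizers are due to K\"ohne and Lengeler \cite{KL} and Lengeler \cite{Len}. In all these settings the energy decreases, so sustained motion is impossible. To our knowledge, none of the three motions has previously been shown to exist for \eqref{e:model}.

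\subsection{Reduction to an invariant sphere}
Let $\theta$ denote a point of $\Sp$ and $\varphi$ its azimuth in the $(x_1,x_2)$ plane. Write $\av{\cdot,\cdot}$ and $\norm\cdot$ for the inner product and norm of $L^2(\Sp)$, and $\norm\cdot_m$ for the norm of $H^m(\Sp)$. Let $H^m_*$ be the subspace of functions with no harmonics of degree $0$ or $1$. We fix an integer $m\geq4$ and describe the membrane by
\begin{equation}\label{e:graph}
\Gamma_t=\bm c(t)+\Gamma_{\ve f(t)},\qquad\Gamma_\rho=\{(1+d\,\rho(\theta))^{1/d}\theta:\theta\in\Sp\},\qquad f(t)\in H_*^{m+3}.
\end{equation}
The absence of degree $0$ is exactly the volume constraint, and the absence of degree $1$ fixes the center $\bm c$. We call $f$ \emph{admissible} if $\Gamma_{\ve f}$ satisfies \eqref{e:area}.

Let $\mc H$ be the space of harmonics of degree two, $\Pi_2$ the projection onto $\mc H$, and $\mc Q$ the unit sphere of $\mc H$. Thus $\mc Q$ is a circle if $d=2$ and a four-sphere if $d=3$. Let $e\in\mc Q$ be the positive multiple of $\theta_1\theta_2$. For $d=3$, write $q\in\mc H$ as $\sqrt{15/(8\pi)}\,\theta\cdot Q\theta$ with $Q$ symmetric and traceless, and set $\Phi(q)=\sqrt6\det Q$. For $d=2$ set $\Phi=0$.

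\begin{definition}[Solutions and stability]\label{d:sol}
A solution is a family \eqref{e:graph} with $\bm c\in C^1$ and $f\in C([0,T);H_*^{m+3})\cap C^1([0,T);H_*^m)$ such that, at each time, \eqref{e:model} has a solution with $\bm u|_\Gamma,\sigma\in H^m$ and $\bm u\cdot\bm n$ is the normal velocity. It is steady, or tank-treading, if $f$ is constant. It is periodic if $f$ is periodic and not constant.

A steady or periodic solution is stable if every admissible initial shape close to it in $H^{m+3}$ gives a global solution that stays close to it and converges to it exponentially, up to a shift in time. No symmetry is imposed on the perturbation.
\end{definition}

The relevant parameters are
\begin{equation}\label{e:param}
\chi=\frac{bs}{\kappa\ve},\qquad\Lambda=\frac{2\omega\eta\ve}{bs},\qquad
(\eta,b)=\begin{cases}\big(3(\mu+1),\ 6\sqrt\pi\big),&d=2,\\ \big(\frac16(23\mu+32),\ 40\sqrt{\pi/15}\big),&d=3.\end{cases}
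\end{equation}
We also put $c_*=\frac{24}7\sqrt{5/\pi}$. In simple shear, $\Lambda$ is of order one when $\mu$ is of order $1/\ve$. All estimates must therefore be uniform for large $\mu$.

\begin{theorem}\label{t:manifold}
For $k\geq5$ and $K\geq1$ there are $\delta,c,C>0$ with the following property. Suppose that
\begin{equation}\label{e:weak}
\ve+\chi(1+\Lambda)\leq\delta,\qquad\mu\ve\leq K .
\end{equation}
Then there is an embedding $\Psi$ of $\mc Q$ into the admissible shapes, with $\norm{\Psi-\mathrm{id}}_{C^k(\mc Q;H^{m+3})}\leq C\ve$, such that the following hold.
\begin{enumerate}
\item The sphere $\mc M=\Psi(\mc Q)$ is invariant. The solutions on it are $f=\Psi(q(t))$, where
\begin{equation}\label{e:reduced}
\frac\eta\kappa\frac{dq}{dt}=\chi V_\Lambda(q)+c_*\ve\big(\nabla_{\mc Q}\Phi(q)+Z(q)\big),\qquad V_\Lambda(q)=e-\av{e,q}q+\frac\Lambda2\p_\varphi q,
\end{equation}
and $\norm Z_{C^k}\leq C(\ve+\chi+\chi\Lambda)$.
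\item Every admissible $f_0$ with $\norm{f_0}_{m+4}\leq K$ and $\norm{\Pi_2f_0}\geq1/K$ gives a unique global solution. There is a solution $q$ of \eqref{e:reduced} such that
\[
\norm{f(t)-\Psi(q(t))}_{m+3}\leq Ce^{-c\kappa t/\eta}.
\]
\end{enumerate}
\end{theorem}

The data in (2) need not be close to $\mc M$. Most of the excess area may initially be stored in higher harmonics.

\subsection{The phase diagram}
Call a shape \emph{symmetric} if it is even in $x_3$. For $d=2$, every shape counts as symmetric. The inclination angle of a symmetric shape is half the argument of $\int_\Sp f\,(\theta_1+i\theta_2)^2$. Consider a symmetric periodic solution along which this integral does not vanish. It \emph{tumbles} if the integral winds around the origin, and \emph{trembles} otherwise.

When we vary $\Lambda$, we keep $\ve,\kappa,s$ fixed and vary either $\omega$ or, in simple shear, $\mu$. In the second case $K$ is taken large enough to cover the values of $\Lambda$ in question.

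\begin{theorem}\label{t:2d}
Let $d=2$ and assume \eqref{e:weak} with $\delta$ small. There is a threshold $\Lambda_c=1+O(\ve)$ such that the solutions in Theorem \ref{t:manifold}(2) behave as follows.
\begin{enumerate}
\item If $\Lambda<\Lambda_c$, each converges to one of the two steady states on $\mc M$. One of these is stable and the other is unstable.
\item If $\Lambda=\Lambda_c$, each converges to the only steady state on $\mc M$.
\item If $\Lambda>\Lambda_c$, then $\mc M$ is a stable tumbling orbit, and each converges to it.
\end{enumerate}
In particular, none of them trembles.
\end{theorem}

For $d=3$ define
\begin{equation}\label{e:G}
S=\frac\chi{c_*\ve}=\frac{7\pi s}{3\sqrt3\,\kappa\ve^2},\qquad G_S(v)=\frac1{1-v}-\frac{(1-4v)^2}{S^2v},\qquad\Lambda_c(S)^2=\max_{0<v\leq1/2}G_S(v).
\end{equation}
We have $\Lambda_c(S)\to2/\sqrt3$ as $S\to0$, and $\Lambda_c(S)=\sqrt{2-2/S^2}$ for $S\geq2$. The \emph{cusp point} is the single pair $(S,\Lambda)$ with $S^2=16(1-v_0)^3$ and $\Lambda^2=G_S(v_0)$, where $v_0=16^{-1/3}$. Let
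\[
\Lambda_*=\Big(\frac{2^{4/3}+1}{2^{4/3}-1}\Big)^{1/2}\approx1.52 .
\]

\begin{theorem}\label{t:3d}
Let $d=3$ and $\mu\ve\leq K$. Each statement below holds when $\ve+\chi$ is small enough, depending on $K$ and on the parameters fixed in that statement.
\begin{enumerate}
\item Fix $S>0$ and $\Lambda<\Lambda_c(S)$, other than the cusp point. Then there is a stable tank-treading state.
\item Fix $S>0$ and $\Lambda>\Lambda_c(S)$. Then every symmetric steady state on $\mc M$ is unstable, and $\mc M$ contains a symmetric periodic solution. If $\Lambda>\sqrt3$, it contains a tumbling solution.
\item Fix $S>\sqrt3$. A stable tank-treading state undergoes a supercritical Hopf bifurcation at $\Lambda=\sqrt{2-2/S^2}+O(\ve)$. For slightly larger $\Lambda$ there is a stable trembling solution.
\item Fix $\Lambda>\sqrt2$ with $\Lambda\neq\Lambda_*$. There is $S_0(\Lambda)$ such that a stable periodic solution exists whenever $S\geq S_0(\Lambda)$. It trembles if $\Lambda<\Lambda_*$ and tumbles if $\Lambda>\Lambda_*$.
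\end{enumerate}
\end{theorem}

\begin{remark}
Equation \eqref{e:reduced} with $Z=0$, the parameters $S$ and $\Lambda$, and the form of the phase diagram were predicted in \cite{LTV1,LTV2}, in part numerically. Those papers also discuss the limits $S\to0$ and $S\to\infty$. The new content here is that these statements hold for the free boundary problem. In particular, the truncation to degree two and to two parameters becomes exact as $\ve,\chi\to0$, uniformly in $S$. This does not conflict with the higher-harmonic effects found in \cite{FBM} for stronger flows.
\end{remark}

The last theorem has no restriction on the strength of the flow.

\begin{theorem}\label{t:all}
Let $d\in\{2,3\}$, $K\geq1$ and $\Lambda_0<1$. There is $\ve_0>0$ such that, if $\ve\leq\ve_0$, $\mu\ve\leq K$ and $\Lambda\leq\Lambda_0$, then a stable tank-treading state exists, whatever the values of $s>0$ and $\kappa>0$.
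\end{theorem}

In simple shear $\Lambda$ does not depend on $s$, so Theorem \ref{t:all} covers every shear rate for a given vesicle.

Center manifolds are a familiar tool for interfaces near a sphere (see, for example, \cite{ES}). They cannot be used directly here. Because of the degeneracy found in \cite{KLMR}, the mean tension is of size $\kappa+s/\ve$, and the velocity of $\Gamma_\rho$ is not even continuous at $\rho=0$. The limit $\mu\to\infty$ is also singular, since rigid motions remain mobile while deformations freeze.

Section \ref{s:tension} removes both singularities. We separate the mean tension from the rest, as in the formal theory \cite{Sei}, and relax the constraint to $\nabla_\Gamma\cdot\bm u=\text{const}$. The relaxed problem is analytic at the sphere and at $\mu=\infty$. After the substitution $\rho=\ve f$, the mean tension is analytic as well. In the limit, $\mc Q$ is an attracting sphere of equilibria, and Section \ref{s:manifold} continues it to small parameters. Section \ref{s:dyn} proves Theorems \ref{t:2d} and \ref{t:3d}. Section \ref{s:all} proves Theorem \ref{t:all}; in strong flows it is tension, rather than bending, that damps the higher harmonics. Appendices \ref{a:dtn} and \ref{a:calc} contain standard facts on the Stokes system and the evaluation of the constants.

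\section{The Tension Determination Problem near the Sphere}\label{s:tension}

\subsection{Boundary formulation}
Let $\Gamma=\Gamma_\rho$, and identify functions on $\Gamma$ with functions on $\Sp$. For a vector field $\bm U$ on $\Gamma$, we solve two Stokes problems with viscosity $1$ and boundary value $\bm U$.

In $\Omega_1$ we let the divergence be constant and the pressure have mean zero, and set $N_1\bm U=\Sigma\bm n$. In $\Omega_2$ we take the solution with $p\to0$ that decays if $d=3$ and is bounded if $d=2$, and set $N_2\bm U=-\Sigma\bm n$. If $d=2$, we add the constant vector $\int_\Gamma\bm U$ to $N_2\bm U$. Let $\mc R$ be the space of infinitesimal rigid motions. The following lemma is proved in Appendix \ref{a:dtn}.

\begin{lemma}\label{l:dtn}
The operators $N_i:H^m\to H^{m-1}$ are analytic functions of $\rho$ near $0$ in $H^{m+1}$. They are symmetric in $L^2(\Gamma)$. The form of $N_2$ is coercive on $H^{1/2}$. The kernel of $N_1$ is $\mc R$, and its form is coercive on $H^{1/2}/\mc R$.
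\end{lemma}

Place the origin at $\bm c$, which changes $\bm u^\infty$ by a constant. Subtract this constant and the rigid rotation $\omega(x_2,-x_1,0)$ from $\bm u$, and let $\bm U$ be the trace of the result. With $E\bm x=(x_2,x_1,0)$, system \eqref{e:model} becomes
\begin{equation}\label{e:bdry}
\begin{gathered}
(\mu N_1+N_2)\bm U-\nabla_\Gamma\sigma+\sigma H\bm n-P\bm n=-\kappa\mf w\bm n+s\bm g_E,\qquad\bm g_E=N_2(E\bm x)+2E\bm n,\\
\nabla_\Gamma\cdot\bm U=0,\qquad\textstyle\int_\Gamma\bm U\cdot\bm n=0 .
\end{gathered}
\end{equation}
Here $P\in\R$ is the mean interior pressure. If $d=2$, integration over $\Gamma$ gives $\int_\Gamma(\bm U-sE\bm x)=0$, so the terms added to $N_2$ cancel. In that case \eqref{e:bdry} is equivalent to \eqref{e:model} up to a constant in the velocity, which affects only $\bm c$.

\subsection{The relaxed problem}
Given a force density $\bm g$, we look for $\bm U$, $\tilde\sigma$ and constants $P,k_0$ such that
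\begin{equation}\label{e:relaxed}
\begin{gathered}
(\mu N_1+N_2)\bm U-\nabla_\Gamma\tilde\sigma+\tilde\sigma H\bm n-P\bm n=\bm g,\\
\nabla_\Gamma\cdot\bm U=k_0,\qquad\textstyle\int_\Gamma\bm U\cdot\bm n=0,\qquad\int_\Gamma\tilde\sigma=0 .
\end{gathered}
\end{equation}
Put $\nu=1/(1+\mu)$. Call $\bm g$ \emph{balanced} if it is orthogonal to $\mc R$ in $L^2(\Gamma)$.

\begin{proposition}\label{p:relaxed}
For $\rho$ in a neighborhood of $0$ in $H^{m+1}$ that is independent of $\mu$, and for $\bm g\in H^{m-1}$, problem \eqref{e:relaxed} has a unique solution with $\bm U,\tilde\sigma\in H^m$. The operator $\mc U(\rho,\nu):\bm g\mapsto\bm U$ is analytic in $(\rho,\nu)$ up to and including $\nu=0$ and $\nu=1$. Moreover, $\mc U(\rho,0)\bm g$ is a rigid motion, and it vanishes if $\bm g$ is balanced.
\end{proposition}

\begin{proof}
Write $\bm U=\bm r+\nu\bm V$, where $\bm r\in\mc R$ and $\bm V$ is orthogonal in $L^2(\Sp)$ to $\mc R|_\Sp$. With $k_0=\nu k_1$, the problem becomes
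\begin{equation}\label{e:relaxed2}
\begin{gathered}
(1-\nu)N_1\bm V+N_2(\bm r+\nu\bm V)-\nabla_\Gamma\tilde\sigma+\tilde\sigma H\bm n-P\bm n=\bm g,\\
\nabla_\Gamma\cdot\bm V-k_1=0,\qquad\textstyle\int_\Gamma\bm V\cdot\bm n=0,\qquad\int_\Gamma\tilde\sigma=0 .
\end{gathered}
\end{equation}
The left sides define an operator on $(\bm r,\bm V,\tilde\sigma,P,k_1)$ with values in $(H^{m-1})^d\times H^{m-1}\times\R^2$. It is analytic in $(\rho,\nu)$. By compactness of $[0,1]$, it suffices to show that it is invertible at $\rho=0$ for each $\nu\in[0,1]$.

We first do so with $1/2$ in place of $m$. The constraint map
\[
\bm V\mapsto\Big(\nabla_\Sp\cdot\bm V\ \text{modulo constants},\ \int_\Sp\bm V\cdot\bm n\Big)
\]
is onto $(H^{-1/2}/\R)\times\R$, as one sees by using gradients and the field $\bm n$. It vanishes on $\mc R$, and $(\tilde\sigma,P)$ is its Lagrange multiplier. If $\nu>0$, the form $\mu N_1+N_2$ is coercive, so the Lax--Milgram and closed range theorems give invertibility. If $\nu=0$, we pair the first equation with $\bm r'\in\mc R$ and obtain
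\begin{equation}\label{e:rigid}
\int_\Gamma\bm r'\cdot N_2\bm r=\int_\Gamma\bm r'\cdot\bm g .
\end{equation}
This determines $\bm r$. The remaining equations are solved as before, using the coercivity of $N_1$ on the complement of $\mc R$.

At $\rho=0$ the operator commutes with rotations. Differentiating along rotations gives invertibility with $1/2$ replaced by $3/2,5/2,\dots$, and interpolation gives it for $m$. Finally, \eqref{e:rigid} holds at $\nu=0$ for every $\rho$, which proves the last assertion.
\end{proof}

Let $\bm n_\rho$ be $\bm n$ multiplied by the area element of $\Gamma_\rho$ over $\Sp$. It is analytic in $\rho\in H^{m+1}$ with values in $H^m$. By \eqref{e:graph}, the kinematic condition reads
\begin{equation}\label{e:kin}
\p_t\rho=\omega\p_\varphi\rho+\mc P_\rho\bm U,\qquad\mc P_\rho\bm U=(\bm U-\bm c_U)\cdot\bm n_\rho\in H^m_* .
\end{equation}
The constant $\bm c_U$ is chosen to cancel the harmonics of degree one, and it determines the motion of $\bm c$. Note that $\mc P_0$ vanishes on $\mc R$.

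Let $\bm g^\flat$ be the orthogonal projection of $\bm g$ onto the balanced densities. Define the mobility $M$ and the forcing terms $J$ and $B$ by
\begin{gather*}
M(\rho,\nu)g=\eta\,\mc P_\rho\,\mc U(\rho,\nu)(g\bm n)^\flat,\\
bJ(\rho)=\mc P_\rho\,\mc U(\rho,0)\bm g_E,\qquad bB(\rho,\nu)=\eta\,\mc P_\rho\big(\mc U(\rho,\nu)-\mc U(\rho,0)\big)\bm g_E .
\end{gather*}

\begin{lemma}\label{l:mob}
The maps $M\in\mc B(H^{m-1},H_*^m)$ and $B,J\in H^m_*$ are analytic in $\rho\in H^{m+1}$ near $0$ and in $\nu\in[0,1]$. They satisfy
\[
M1=0,\qquad B(0,\nu)=e,\qquad J(\rho)=O(\norm\rho_{m+1}^2).
\]
The operator $M_0=M(0,\nu)$ vanishes on degrees $0$ and $1$, and multiplies harmonics of degree $l\geq2$ by a number $m_l$. Here $m_2=1$ and $C^{-1}\leq l\,m_l\leq C$, uniformly in $\nu$.
\end{lemma}

\begin{proof}
The product $\nu\eta$ is affine in $\nu$. By Proposition \ref{p:relaxed}, the expressions multiplied by $\eta$ vanish at $\nu=0$. This gives analyticity. A constant $g$ is absorbed by $P$, so $M1=0$. At $\rho=0$ we have $\bm g_E=(d+2)E\theta$ by Appendix \ref{a:calc}, and this density is balanced. Hence $\mc U(\rho,0)\bm g_E$ is a rigid motion of size $O(\norm\rho_{m+1})$. Since $\mc P_0\mc R=0$, the bound on $J$ follows.

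Let $\lambda_l=l(l+d-2)$. On $\Sp$, the fields satisfying the constraints of \eqref{e:relaxed} are spanned by the tangential divergence-free fields and by
\[
\bm U_Y=Y\bm n+\frac{d-1}{\lambda_l}\nabla_\Sp Y,\qquad Y\text{ a harmonic of degree }l\geq1 .
\]
The corresponding irreducible representations of $O(d)$ are pairwise inequivalent. The forms of $N_1$ and $N_2$ are therefore diagonal, say
\[
\av{N_1\bm U_Y,\bm U_Y}=\alpha_l\norm Y^2,\qquad\av{N_2\bm U_Y,\bm U_Y}=\alpha_l'\norm Y^2 .
\]
By Lemma \ref{l:dtn}, both $\alpha_l$ and $\alpha_l'$ are comparable to $l$ for $l\geq2$. Testing \eqref{e:relaxed} with $\bm U_Y$ gives $m_l=\eta/(\mu\alpha_l+\alpha_l')$. Appendix \ref{a:calc} shows that $\eta=\mu\alpha_2+\alpha_2'$ and that $B(0,\nu)=e$.
\end{proof}

\subsection{The rescaled evolution equation}
Let $L=-\Delta_\Sp-(d-1)$. Its eigenvalues are $L_l=\lambda_l-d+1$, so $L_2=d+1$. Put $\sigma_*=-5/2$ if $d=2$ and $\sigma_*=-6$ if $d=3$, and let
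\[
\mc E=W+\sigma_*|\Gamma|,\qquad\mf e=\mf w+\sigma_*H .
\]
As functions of $\rho$, the area and $\mc E$ have $L^2(\Sp)$ gradients $H$ and $\mf e$. The linearization of $H$ at $0$ is $L$. That of $\mf w$ is $(-\Delta_\Sp-\frac32)L$ if $d=2$ and $-\Delta_\Sp L$ if $d=3$. Therefore the maps
\begin{gather*}
\mf h_\ve(f)=\frac{H(\ve f)-H(0)}\ve,\qquad\mf e_\ve(f)=\frac{\mf e(\ve f)-\mf e(0)}\ve,\\
J_\ve(f)=\frac{J(\ve f)}{\ve^2},\qquad\mc C_\ve(f)=\frac{|\Gamma_{\ve f}|-|\Sp|}{\ve^2}-\frac{d+1}2
\end{gather*}
extend analytically across $\ve=0$, with
\[
\mf h_0(f)=Lf,\qquad\mf e_0(f)=L(-\Delta_\Sp-\lambda_2)f,\qquad\mc C_0(f)=\tfrac12\big(\av{Lf,f}-d-1\big).
\]
Admissibility means $\mc C_\ve(f)=0$.

Write $\sigma=\bar\sigma+\tilde\sigma$, where $\bar\sigma$ is the mean, and set
\[
a=\frac{bs}{\eta\ve},\qquad\beta=\frac\kappa\eta,\qquad j=\eta\ve,\qquad\varsigma=\frac{\bar\sigma-\kappa\sigma_*}\eta .
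\]
Then $\chi=a/\beta$ and $\omega=a\Lambda/2$. If $\mu\ve\leq K$ and $\ve\leq1$, the pair $(\nu,j)$ lies in a compact rectangle that depends only on $K$.

The densities $\bm n$, $H\bm n$ and $\mf w\bm n$ are balanced, because volume, area and $W$ are invariant under rigid motions. So \eqref{e:bdry} and \eqref{e:kin} give
\begin{equation}\label{e:F}
\p_tf=\mc F(f):=\omega\p_\varphi f+a\big(B(\ve f,\nu)+\ve jJ_\ve(f)\big)-M(\ve f,\nu)\big(\beta\mf e_\ve(f)+\varsigma\mf h_\ve(f)\big).
\end{equation}
We define the scalar $\varsigma$ by the linear equation
\begin{equation}\label{e:vs}
\av{\mf h_\ve(f),\mc F(f)}=-\mc C_\ve(f).
\end{equation}
Up to sign, the coefficient of $\varsigma$ is $\av{\mf h_\ve,M\mf h_\ve}$. This is the rescaled counterpart of the small eigenvalue in \cite{KLMR}. At $\ve=0$ it equals $\av{Lf,M_0Lf}$, which is positive for $f\neq0$. Hence $\mc F:H_*^{m+3}\to H^m_*$ is analytic, jointly with all parameters, near every point with $\ve=0$ and $f\neq0$.

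By \eqref{e:vs}, $\frac d{dt}\mc C_\ve=-\mc C_\ve$, so admissible shapes remain admissible. For them,
\[
k_0|\Gamma|=\int_\Gamma\nabla_\Gamma\cdot\bm U=\frac d{dt}|\Gamma|=0,
\]
and local inextensibility is recovered. Conversely, a solution of \eqref{e:model} conserves area and so satisfies \eqref{e:vs}. Thus \eqref{e:F} is equivalent to the original problem for admissible data. For such data, a change of time unit multiplies $(a,\beta,\omega)$ by a common factor.

We use the following facts on fully nonlinear parabolic equations; see \cite[Chapter 8 and Section 9.1]{Lun}. In Hilbert spaces, uniqueness in the class stated here follows from maximal $L^2$ regularity.

\begin{proposition}\label{p:lun}
Let $D\subset X$ be densely embedded Hilbert spaces. Let $F(f,p)\in X$ be smooth on an open set $\mc O\subset D\times\R^n$. Suppose that at each point $\p_fF$, with domain $D$, generates an analytic semigroup on $X$. Then $f'=F(f,p)$ has a unique maximal solution in $C([0,T);D)\cap C^1([0,T);X)$ for each $(f_0,p)\in\mc O$. The set of $(f_0,p)$ whose solution exists on a given interval $[0,T]$ is open, and on this set the solution in $C([0,T];D)$ depends smoothly on $(f_0,p)$. An equilibrium at which $\p_fF$ has negative spectral bound is exponentially stable in $D$.
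\end{proposition}

Take $D=H_*^{m+3}$ and $X=H^m_*$. Suppose $\ve=0$, $\beta>0$ and $f\neq0$. Then $\p_f\mc F$ is the sum of $-\beta M_0L(-\Delta_\Sp-\lambda_2)$, a first order operator, and an operator of rank one. The first term is self-adjoint, with eigenvalues comparable to $-l^3$ for $l\geq3$, and the other two are relatively compact. The generation hypothesis therefore holds at such points. Since it is an open condition, it also holds nearby.

\section{The Invariant Sphere}\label{s:manifold}
In this section time is $\tau=\kappa t/\eta$. Thus $(a,\beta,\omega)$ is replaced by $(\chi,1,\varpi)$, where $\varpi=\chi\Lambda/2$. The small parameters are $p=(\ve,\chi,\varpi)$, and we allow them to have either sign. At $\ve=0$, equation \eqref{e:F} is
\begin{equation}\label{e:lim}
\p_\tau f=\varpi\p_\varphi f+\chi e-M_0L(-\Delta_\Sp-\lambda_2+\varsigma)f .
\end{equation}

\subsection{The limit problem}

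\begin{lemma}\label{l:limit}
Let $p=0$, and let $f_0\in D$ satisfy $\mc C_0(f_0)=0$ and $\Pi_2f_0\neq0$. Then the solution is global, $q=\Pi_2f/\norm{\Pi_2f}$ is constant, and $f(\tau)\to q$ in $D$.
\end{lemma}

\begin{proof}
The component of degree $l$ is
\begin{equation}\label{e:modes}
f_l(\tau)=f_l(0)\exp\Big(-m_lL_l\Big[(\lambda_l-\lambda_2)\tau+\int_0^\tau\varsigma\Big]\Big),\qquad
\varsigma=-\frac{\sum m_lL_l^2(\lambda_l-\lambda_2)\norm{f_l}^2}{\sum m_lL_l^2\norm{f_l}^2}\leq0 .
\end{equation}
Hence $f_2$ keeps its direction and its norm does not decrease. The constraint gives $\norm{f_2}\leq1$, so
\[
(d+1)\int_0^\tau|\varsigma|\leq-\log\norm{f_2(0)}
\]
on the whole interval of existence. Fix a small $\tau_0>0$. For $\tau\geq\tau_0$, the exponential in \eqref{e:modes} is at most $1$ for all but finitely many $l$, and is bounded for the others. The orbit is therefore relatively compact in $D\setminus\{0\}$, and so it is global. For each $l\geq3$ the exponential tends to $0$. Dominated convergence and the constraint finish the proof.
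\end{proof}

\subsection{Proof of Theorem \ref{t:manifold}}

\emph{Step 1: Coordinates.} Let $D'$ be the subspace of $D$ with degrees $l\geq3$. By the implicit function theorem, the admissible shapes near $\mc Q$ are
\[
f=r(q,y,\ve)\,q+y,\qquad q\in\mc Q,\quad y\in D',\quad\norm y_{m+3}\leq r_0,
\]
where $r$ is smooth and $r(q,0,0)=1$. We call this set the tube. Let $x=(q,p,\nu,j)$ with $|p|\leq\delta$. Let $T=(T_1,T_2)$ be the time-one map in the coordinates $(x,y)$, with the parameters left unchanged. Any fixed number of derivatives of $T$ are bounded if $r_0$ and $\delta$ are small.

At $p=0$, formula \eqref{e:modes} gives
\[
T_1(x,y)=x,\qquad T_2(x,0)=0,\qquad\p_yT_2(x,0)=\exp\big(-M_0L(-\Delta_\Sp-\lambda_2)\big).
\]
The last operator has norm at most some $\vartheta<1$ on $D'$, uniformly in $\nu$. Fix a small $\iota>0$. Choose $r_0$ small, multiply the metric in the $p$ directions by a large constant, and then choose $\delta$ small. We obtain that $T_1(\cdot,y)$ is $\iota$-close to the identity in $C^1$, and that
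\[
\norm{\p_yT_1},\ \norm{\p_xT_2}\leq\iota,\qquad\norm{\p_yT_2}\leq\vartheta+\iota,\qquad\norm{T_2}_{m+3}\leq(\vartheta+2\iota)r_0 .
\]

\emph{Step 2: The invariant graph.} We use the classical graph transform \cite{HPS}. Let $y=\psi(x)$ be a smooth graph in the tube with $\norm{D\psi}\leq1$. The map $x\mapsto T_1(x,\psi(x))$ is a diffeomorphism whose inverse has derivative of norm at most $1+C\iota$. Thus $T$ maps the graph onto another graph $\tilde\psi$, and $\norm{D\tilde\psi}\leq(\vartheta+2\iota)(1+C\iota)\leq1$. For every point of the tube,
\begin{equation}\label{e:contr}
\norm{T_2(x,y)-\tilde\psi(T_1(x,y))}_{m+3}\leq(\vartheta+2\iota)\norm{y-\psi(x)}_{m+3}.
\end{equation}
In particular $\psi\mapsto\tilde\psi$ is a contraction in the supremum norm. Differentiating the identity $\tilde\psi(T_1(x,\psi))=T_2(x,\psi)$ gives
\[
\norm{D^i\tilde\psi}\leq(\vartheta+2\iota)(1+C\iota)^i\norm{D^i\psi}+C_i,\qquad2\leq i\leq k+3,
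\]
where $C_i$ depends only on bounds for the lower derivatives. The factor on the right is less than $1$ if $\iota$ is small. By induction on $i$, the iterates of $\psi=0$ are bounded in $C^{k+3}$. They therefore converge in $C^{k+2}$ to a fixed point, which we call $\psi$ from now on.

For fixed parameters, let $\Psi(q)=r(q,\psi,\ve)q+\psi$. By \eqref{e:contr}, $\mc M=\Psi(\mc Q)$ contains every subset of the tube that $T$ maps onto itself. This has three consequences.
\begin{itemize}
\item The image of $\mc M$ under the flow for a short time is such a subset. So $\mc M$ is invariant.
\item $\mc M$ is preserved by every orthogonal symmetry of the equation.
\item If $\ve=0$, then $\mc Q$ is invariant under \eqref{e:lim} for all $\chi,\varpi$. So $\psi=0$ there, and $\Psi-\mathrm{id}=O(\ve)$ in $C^k$.
\end{itemize}

\emph{Step 3: The reduced field.} Let $P_q$ be the orthogonal projection onto $\mc H\cap q^\perp$. In the tube we have $\p_\tau q=r^{-1}P_q\mc F(f)$. Let $X(q;p,\nu,j)$ be the value of this expression at $f=\Psi(q)$. At $\ve=0$ it equals $\chi P_qe+\varpi\p_\varphi q$. Hence
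\[
X=\chi P_qe+\varpi\p_\varphi q+\ve X_1,\qquad X_1\in C^{k+1}.
\]
At $p=0$ we have $P_q\mc F(rq+y)=0$ for all $r$ and $y$. So only the explicit dependence of $\mc F$ on $\ve$ contributes to $X_1|_{p=0}$. At $p=0$ and $f=q$ we also have $\mf e_0(q)=0$, $\varsigma=0$ and $P_qM_0\mf h_0(q)=0$. Therefore
\[
X_1|_{p=0}=-P_q\,\p_\ve\mf e_\ve(q)|_{\ve=0}=-\nabla_{\mc Q}\mc E_3(q),
\]
where $\mc E_3$ is the cubic Taylor term of $\mc E$. Appendix \ref{a:calc} shows that $\mc E_3=-c_*\Phi$ on $\mc H$. This proves \eqref{e:reduced}, with a remainder $Z$ that is $C^{k+1}$ in $(q,p,\nu,j)$ and vanishes at $p=0$. Part (1) follows.

\emph{Step 4: Attraction.} Consider a solution that starts in the tube, and let $d_0$ be the initial value of $\norm{y-\psi}_{m+3}$. By \eqref{e:contr} and Lipschitz dependence on the data, $\norm{y-\psi}_{m+3}\leq Cd_0e^{-c\tau}$. Its $q$ coordinate thus satisfies $\p_\tau q=X(q)+O(d_0e^{-c\tau})$.

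Let $\phi_\tau$ be the flow of $X$. Since $\norm X_{C^1}\leq C\delta$, we may assume $\norm{D\phi_\tau}\leq e^{c|\tau|/2}$. Then $\phi_{-\tau}(q(\tau))$ converges to some $q_\infty$, and
\begin{equation}\label{e:phase}
|q(\tau)-\phi_\tau(q_\infty)|\leq Cd_0\int_\tau^\infty e^{c(\tau'-\tau)/2}e^{-c\tau'}d\tau'\leq Cd_0e^{-c\tau}.
\end{equation}
This proves (2) for data in the tube.

The set of $f_0$ with $\norm{f_0}_{m+4}\leq K$ and $\norm{\Pi_2f_0}\geq1/K$ is compact in $D$. As $\ve\to0$, its admissible elements accumulate only on its subset $\{\mc C_0=0\}$. By Lemma \ref{l:limit}, for $p=0$ and any $(\nu,j)$, each point of that subset enters the interior of the tube. Continuous dependence and a finite cover show that, for small $\delta$, all data in (2) enter the tube within a bounded time and remain bounded until then. \qed

\begin{remark}\label{r:Z}
We record three consequences of the proof.
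\begin{enumerate}
\item By \eqref{e:phase}, a hyperbolic sink or hyperbolic attracting cycle of \eqref{e:reduced} is stable in the sense of Definition \ref{d:sol}.
\item $Z$ commutes with the reflection $x_3\mapsto-x_3$. Also $Z=Z_0+O(\chi+\varpi)$ in $C^k$, where $Z_0=Z|_{\chi=\varpi=0}$ is $O(\ve)$ and commutes with all of $O(d)$.
\item When $\Lambda$ is varied in a compact subset of $(0,\infty)$, the $\Lambda$ derivatives of $\nu$ and $j$ are bounded uniformly in $\ve$. The bounds on $Z$ then hold in $C^k$ jointly in $(q,\Lambda)$.
\end{enumerate}
\end{remark}

\section{Dynamics on the Invariant Sphere}\label{s:dyn}

\subsection{Two dimensions}

\begin{proof}[Proof of Theorem \ref{t:2d}]
Write $q=\pi^{-1/2}\cos(2\varphi-\psi)$, so that the inclination angle is $\psi/2$. A vector field on the circle $\mc Q$ that commutes with $O(2)$ is zero, so $Z_0=0$. Equation \eqref{e:reduced} becomes
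\[
\p_\tau\psi=\chi\big(\cos\psi-\Lambda+\ve g(\psi,\Lambda)\big),\qquad\norm{g(\cdot,\Lambda)}_{C^2}\leq C(1+\Lambda),
\]
with $|\p_\Lambda g|\leq C$ for $\frac12\leq\Lambda\leq2$. For $\Lambda\geq2$ the right side is negative.

For $\Lambda\leq2$, the function $\cos\psi+\ve g$ has exactly two critical points, both nondegenerate. Its minimum is negative. Its maximum is $1+O(\ve)$, and has $\Lambda$ derivative $O(\ve)$ on $[\frac12,2]$. So the maximum equals $\Lambda$ at exactly one value $\Lambda_c=1+O(\ve)$. The right side has two simple zeros for $\Lambda<\Lambda_c$, one zero for $\Lambda=\Lambda_c$, and none for $\Lambda>\Lambda_c$. Theorem \ref{t:manifold}(2) and Remark \ref{r:Z}(1) now give the result.
\end{proof}

\subsection{Steady states in three dimensions}
In the time variable $c_*\ve\tau$, equation \eqref{e:reduced} is
\begin{equation}\label{e:3d}
q'=SV_\Lambda(q)+\nabla_{\mc Q}\Phi(q)+Z(q).
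\end{equation}
We first study the case $Z=0$. Use the orthonormal coordinates
\[
\zeta=\tfrac1{\sqrt2}(Q_{11}-Q_{22}+2iQ_{12}),\qquad z=-\sqrt{\tfrac32}\,Q_{33},\qquad\xi=\sqrt2(Q_{13}+iQ_{23}).
\]
Then $e$ is the point $\zeta=i$, the inclination angle is $\frac12\arg\zeta$, and
\[
\Phi=z|\zeta|^2-\tfrac13z^3-\tfrac12z|\xi|^2+\tfrac{\sqrt3}2\re(\bar\zeta\xi^2).
\]
With $\lambda=S\im\zeta+3\Phi$, the equations are
\begin{align*}
\zeta'&=iS-iS\Lambda\zeta+2z\zeta+\tfrac{\sqrt3}2\xi^2-\lambda\zeta,\\
z'&=|\zeta|^2-z^2-\tfrac12|\xi|^2-\lambda z,\\
\xi'&=-\tfrac i2S\Lambda\xi-z\xi+\sqrt3\,\zeta\bar\xi-\lambda\xi .
\end{align*}

The symmetric shapes form the two-sphere $\{\xi=0\}$. On its equator $z=0$ we have $z'=1$. Off the equator, put $w=\zeta/z$ and $R=1/z$, so that $R^2=1+|w|^2$. Then
\begin{equation}\label{e:w}
w'=iS(R-\Lambda w)-\Big(R-\frac4R\Big)w .
\end{equation}
The linearization transverse to $\{\xi=0\}$, in the variable $\upsilon=\xi/z$, is
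\begin{equation}\label{e:trans}
\upsilon'=-\Big(R-\frac1R+\frac i2S\Lambda\Big)\upsilon+\sqrt3\,\frac wR\,\bar\upsilon .
\end{equation}
By Remark \ref{r:Z}(2), $\{\xi=0\}$ remains invariant when $Z\neq0$, and the linearization along it still splits into a tangential and a transverse block.

\begin{lemma}\label{l:eq}
Let $Z=0$. Every symmetric equilibrium with $z<0$ has positive transverse trace. The symmetric equilibria with $z>0$ correspond, through $v=z^2$, to the roots of $G_S(v)=\Lambda^2$ in $(0,1)$. At such a point the tangential trace has the sign of $v-\frac12$, and the tangential determinant has the sign of $G_S'(v)$. If $v\leq\frac12$ and $G_S'(v)>0$, both transverse eigenvalues have negative real part.
\end{lemma}

\begin{proof}
The poles $w=0$ are not equilibria. The trace of \eqref{e:trans} is $-2(R-1/R)$, which therefore has the sign of $-z$. For $z>0$ we divide \eqref{e:w} by $R$, which is a change of time. With $u=|w|^2=1/v-1$, we obtain
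\begin{equation}\label{e:w2}
w'=iS-g(u)w,\qquad g(u)=1-\frac4{1+u}+\frac{iS\Lambda}{\sqrt{1+u}} .
\end{equation}
The equilibria are the points $w=iS/g$ with $u|g|^2=S^2$. Since
\[
u|g|^2=S^2+S^2(1-v)\big(\Lambda^2-G_S(v)\big),
\]
this gives the stated correspondence. The divergence of \eqref{e:w2} is $-2\frac d{du}(u\re g)=-2(1-4v^2)$. At an equilibrium, the Jacobian determinant is
\[
D_\parallel=\frac d{du}\big(u|g|^2\big)=S^2v^2(1-v)G_S'(v)=v^2S^2\Lambda^2+(1-4v)(1+4v-8v^2).
\]
The determinant of \eqref{e:trans} is
\[
D_\perp=\frac{(1-v)(1-4v)}v+\frac{S^2\Lambda^2}4 .
\]
It is positive for $v<\frac14$. For $\frac14\leq v\leq\frac12$ we use the identity
\[
4v^2D_\perp-D_\parallel=(4v-1)(1-4v^2)\geq0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3d}(1)]
We have
\begin{equation}\label{e:Gp}
S^2(1-v)^2G_S'(v)=S^2-h(v),\qquad h(v)=(16-v^{-2})(1-v)^2,\qquad h'(v)=\frac{2(1-v)(1-16v^3)}{v^3}.
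\end{equation}
Thus $G_S'$ and $G_S''$ vanish together only if $v=v_0$ and $S^2=h(v_0)=16(1-v_0)^3$. Since $h(v_0)<4$, this also shows that $G_S$ is increasing when $S\geq2$.

As $v\to0$ we have $G_S\to-\infty$. If $\Lambda<\Lambda_c(S)$, the analytic function $G_S-\Lambda^2$ therefore changes sign from negative to positive at some $v<\frac12$. Away from the cusp point, this forces $G_S'(v)>0$. Lemma \ref{l:eq} gives a hyperbolic sink on $\mc Q$. It persists for small $Z$, and Remark \ref{r:Z}(1) applies.
\end{proof}

\subsection{Periodic solutions in three dimensions}
On the hemisphere $z>0$, let $I=\Lambda R-\re w$. From \eqref{e:w} we find
\begin{equation}\label{e:I}
R'=S\im w-\Big(R-\frac4R\Big)\Big(R-\frac1R\Big),\qquad I'=\Big(\frac4R-R\Big)\Big(I-\frac\Lambda R\Big).
\end{equation}
Suppose $\Lambda>1$ and put $\gamma=\sqrt{\Lambda^2-1}$. Then $I$ has minimum $\gamma$, and its other level sets are ellipses. On each of them $R$ ranges between the two roots of
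\begin{equation}\label{e:ell}
(\im w)^2=-\gamma^2R^2+2\Lambda IR-1-I^2 .
\end{equation}
The pole $w=0$ lies on the ellipse $I=\Lambda$.

\begin{proof}[Proof of Theorem \ref{t:3d}(2)]
If $\Lambda>\Lambda_c(S)$, every root of $G_S=\Lambda^2$ has $v>\frac12$. By Lemma \ref{l:eq} and compactness, the following hold for small $Z$. The closed symmetric hemisphere $\mc D=\{\xi=0,\ z\geq0\}$ is forward invariant. Every equilibrium in $\mc D$ has positive tangential divergence. Every other symmetric equilibrium has positive transverse trace. In particular, all symmetric equilibria are unstable.

We claim that almost every orbit in $\mc D$ converges to a periodic orbit. Suppose the limit set of $q_0\in\mc D$ contains no periodic orbit. Recurrent points of a planar flow are stationary or periodic. By Poincar\'e recurrence, every invariant probability measure on this limit set is thus carried by equilibria. The time averages of the divergence along the orbit of $q_0$ then have positive lower limit, so the Jacobian of the flow at $q_0$ tends to infinity. The integral of the Jacobian over $\mc D$ is at most the area of $\mc D$. By Fatou's lemma, such $q_0$ form a null set. A planar limit set that contains a periodic orbit is equal to it, which proves the claim.

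Now let $\Lambda>\sqrt3$, and first take $Z=0$. On $\{I=\Lambda\}$, formula \eqref{e:ell} gives $R\leq(\Lambda^2+1)/(\Lambda^2-1)<2$. So $I'>0$ on an ellipse $\{I=I_1\}$ with $I_1$ slightly larger than $\Lambda$. At an equilibrium, \eqref{e:I} gives $I=\Lambda/R\leq\Lambda$ or $R=2$. The second case would imply $\Lambda^2=G_S(\frac14)=\frac43$, so it does not occur.

The closed annulus between $\{I=I_1\}$ and the equator thus contains no equilibrium, and the field points strictly into it. Both facts persist for small $Z$. The Poincar\'e--Bendixson theorem gives a periodic orbit in the annulus. This orbit encloses an equilibrium, so it is not contractible in the annulus. It therefore winds around $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3d}(3)]
Let $Z=0$ and $\Lambda^2=G_S(\frac12)=2-2/S^2$. Since $G_S'(\frac12)=4-12/S^2>0$, a root $v$ increases through $\frac12$ with nonzero speed as $\Lambda$ increases. By Lemma \ref{l:eq}, the tangential eigenvalues cross the imaginary axis transversally from left to right, and the transverse ones stay in the left half plane. It remains to show that the first Lyapunov coefficient $\ell$ is negative.

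Consider a planar field $A\bm x+\bm N(\bm x)+O(|\bm x|^3)$, where $A$ has nonzero imaginary eigenvalues and $\bm N$ is quadratic. Let $D_1$ and $D_2$ be the linear and quadratic parts of its divergence. Then $\ell$ has the sign of
\begin{equation}\label{e:lyap}
\av{D_2}-D_1\big(A^{-1}\av{\bm N}\big),
\end{equation}
where $\av\cdot$ is the time average over a closed orbit of $\bm x'=A\bm x$. To see this, follow an orbit of amplitude $r$ for one turn. It closes up to $O(r^3)$, so the mean of $\bm x$ is $-A^{-1}\av{\bm N}+O(r^3)$. The mean divergence therefore equals \eqref{e:lyap} up to $O(r^3)$. A change of coordinates alters the divergence by a time derivative, hence alters its mean by $O(r^3)$. In the normal form $r'=\ell r^3$ the divergence is $4\ell r^2$, which proves the rule.

At the bifurcation point, $u=1$ and $g(1)=-1+i\varrho$ with $\varrho^2=S^2-1>2$. Rotate the $w$ plane so that the equilibrium is $w=1$, and write $w=\sqrt{1+x}\,e^{i\psi}$. Equation \eqref{e:w2} becomes
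\begin{align*}
x'&=2\sqrt{1+x}\,(\varrho\sin\psi-\cos\psi)+2-\frac{2x^2}{2+x}
=-x+2\varrho\psi-\tfrac34x^2+\varrho x\psi+\psi^2+\cdots,\\
\psi'&=\frac{\varrho\cos\psi+\sin\psi}{\sqrt{1+x}}-\frac{\varrho}{\sqrt{1+x/2}}
=-\tfrac\varrho4x+\psi+\tfrac{9\varrho}{32}x^2-\tfrac12x\psi-\tfrac\varrho2\psi^2+\cdots.
\end{align*}
The divergence is $-2+8(2+x)^{-2}=-2x+\frac32x^2+\cdots$. Up to a positive factor, the averages on a linear orbit are $\av{x^2}=2\varrho$, $\av{x\psi}=1$ and $\av{\psi^2}=\varrho/4$. Hence $\av{\bm N}=(-\frac\varrho4,\frac7{16}\varrho^2-\frac12)$. The first component of $-A^{-1}\av{\bm N}$ is $(7\varrho^3-6\varrho)/(4\varrho^2-8)$, so \eqref{e:lyap} equals
\[
3\varrho-\frac{7\varrho^3-6\varrho}{2(\varrho^2-2)}=-\frac{\varrho(\varrho^2+6)}{2(\varrho^2-2)}<0 .
\]
By Remark \ref{r:Z}(3), $Z=O(\ve)$ in $C^5$ jointly in $(q,\Lambda)$. The crossing therefore moves by $O(\ve)$ and keeps all these properties. The Hopf theorem \cite[Chapter 3]{Kuz} gives small attracting cycles. They lie near a point with $\zeta\neq0$, so they tremble.
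\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3d}(4)]
Divide the field \eqref{e:3d} by $S$. As $S\to\infty$, equation \eqref{e:w} becomes $w'=i(R-\Lambda w)$. This flow conserves $I$ and satisfies $R''=-\gamma^2R+\Lambda I$. Thus $R$ oscillates harmonically between the roots of \eqref{e:ell}, with period $2\pi/\gamma$. The product of the roots is $(1+I^2)/\gamma^2$, so the time averages are
\[
\av R=\frac{\Lambda I}{\gamma^2},\qquad\av{R^{-1}}=\frac\gamma{(1+I^2)^{1/2}},\qquad\av{R^{-2}}=\frac{\gamma\Lambda I}{(1+I^2)^{3/2}} .
\]
The average of the expression for $I'$ in \eqref{e:I} is therefore
\[
\mc A(I)=(I^2-\gamma^2)\Big[\frac{4\gamma I}{(1+I^2)^{3/2}}-\frac\Lambda{\gamma^2}\Big].
\]
Since $\Lambda>\sqrt2$, we have $\gamma>1$. The bracket is then strictly decreasing on $[\gamma,\infty)$, positive at $I=\gamma$, and negative for large $I$. So $\mc A$ has exactly one zero $I_*>\gamma$, and $\mc A'(I_*)<0$.

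Near $I_*$, the return map on the symmetric sphere is
\[
I\mapsto I+\frac{2\pi}{\gamma S}\Big(\mc A(I)+O(S^{-1})+O(\ve+\chi)\Big),
\]
with errors measured in $C^1$. For $S\geq S_0$ and small $\ve+\chi$ it has an attracting hyperbolic fixed point near $I_*$.

By \eqref{e:trans}, the transverse monodromy of this cycle is within $O(S^{-1})$ of a rotation by the angle $\pi\Lambda/\gamma$. This angle lies in $(\pi,\sqrt2\pi)$, so for large $S$ the two transverse multipliers are non-real complex conjugates. By Liouville's formula, their product is
\[
\exp\Big(-\frac2S\oint\big(R-R^{-1}+O(\ve+\chi)\big)\Big)<1 .
\]
Both thus lie inside the unit circle, and Remark \ref{r:Z}(1) gives stability.

The ellipse $\{I=I_*\}$ encloses the pole exactly when $I_*>\Lambda$, that is, when $\mc A(\Lambda)>0$. Now $\mc A(\Lambda)$ has the sign of $4\gamma^3-(1+\Lambda^2)^{3/2}$, which is the sign of $\Lambda-\Lambda_*$. This distinguishes tumbling from trembling.
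\end{proof}

\section{Tank-Treading at Arbitrary Flow Strength}\label{s:all}
We now prove Theorem \ref{t:all}. Let $\Lambda\leq\Lambda_0<1$ and $n_*=\sqrt{1-\Lambda^2}$. The field $V_\Lambda$ vanishes at the point $q_*$ given by $\zeta=\Lambda+in_*$, where $\zeta=e^{i\psi}$ if $d=2$. Since $\av{e,q_*}=n_*$, its linearization there is $-n_*$ plus a skew operator. So $q_*$ is a hyperbolic sink, uniformly in $\Lambda$. Put $\chi_0=\delta/4$, with $\delta$ as in Theorems \ref{t:manifold} and \ref{t:2d}.

\subsection{Strong flows}
Suppose $\chi\geq\chi_0$. Choose the time unit so that $a=1$. Then $\omega=\Lambda/2$ and $0<\beta\leq1/\chi_0$. The order of \eqref{e:F} drops as $\beta\to0$, so we use the norm
\[
\norm f_{(\beta)}=\norm f_{m+1}+\beta\norm f_{m+3}.
\]

The function $\mf e(\rho)$ is affine in $\nabla^3\rho$ and $\nabla^4\rho$, with coefficients analytic in $\rho,\nabla\rho,\nabla^2\rho$. Every other term of \eqref{e:F} is analytic in $f\in H^{m+1}$. Hence $\mc F$ is an analytic function of $(f,\beta f)\in H^{m+1}\times H^{m+3}$ and of the parameters, including $\beta=0$. The points $(q_*,\beta q_*)$ and the parameters range over a relatively compact set. So there is a $\norm\cdot_{(\beta)}$ ball of fixed radius about $q_*$ on which $\mc F$ is bounded in $C^2$ and $\mc F-\mc F|_{\ve=0}=O(\ve)$ in $C^1$, with values in $H^m_*$ and with uniform constants.

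At $\ve=0$, the point $q_*$ is an equilibrium with $\varsigma=\varsigma_*=n_*/(d+1)>0$. Since $\varsigma$ is even in $(1-\Pi_2)f$, the linearization $\mc L_0$ preserves each degree. On $\mc H$ it does not depend on $\beta$. Its eigenvalues there are those of $DV_\Lambda(q_*)$, together with $-1$, which comes from \eqref{e:vs}. On degree $l\geq3$ it is
\[
\frac\Lambda2\p_\varphi-m_lL_l\big(\beta(\lambda_l-\lambda_2)+\varsigma_*\big).
\]
This is a skew operator minus a scalar that is at least $c(l+\beta l^3)$. Consequently
\begin{equation}\label{e:res}
\norm{(\lambda-\mc L_0)^{-1}g}_{(\beta)}\leq C\norm g_m\qquad\text{for }\re\lambda\geq0,
\end{equation}
uniformly in $\beta,\Lambda,\nu,j$.

By \eqref{e:res} with $\lambda=0$, the map $f\mapsto f-\mc L_0^{-1}\mc F(f)$ is a contraction near $q_*$ for $\ve\leq\ve_0$. We obtain an equilibrium $f_*$ with $\norm{f_*-q_*}_{(\beta)}\leq C\ve$. It is admissible by \eqref{e:vs}.

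The linearization $\mc L$ at $f_*$ satisfies $\norm{(\mc L-\mc L_0)f}_m\leq C\ve\norm f_{(\beta)}$. A Neumann series shows that \eqref{e:res} holds for $\mc L$ as well. Then $\lambda(\lambda-\mc L)^{-1}=1+\mc L(\lambda-\mc L)^{-1}$ is uniformly bounded on $H^m_*$ for $\re\lambda\geq0$. Thus $\mc L$ generates an analytic semigroup and has negative spectral bound. By Proposition \ref{p:lun}, $f_*$ is stable.

\subsection{Weak flows}
Suppose $\chi\leq\chi_0$. For $d=2$ the result is contained in Theorem \ref{t:2d}. For $d=3$ we need a hyperbolic sink of \eqref{e:3d}, with $\ve_0$ independent of $S$.

For large $S$, the field divided by $S$ is within $O(1/S)$ of $V_\Lambda$ in $C^1$, so the sink $q_*$ persists.

For $S$ in a compact subset of $(0,\infty)$ we have $Z=O(\ve)$. By \eqref{e:Gp}, $G_S'>0$ on $(0,\frac14]$, and $G_S(\frac14)=\frac43>\Lambda^2$. Lemma \ref{l:eq} gives a sink that depends continuously on $(S,\Lambda)$. It persists uniformly by compactness.

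It remains to treat small $S$. Let $\mc N\subset\mc Q$ be the projective plane of prolate shapes,
\[
Q=\sqrt{\tfrac32}\big(\bm k\otimes\bm k-\tfrac13\mathbb I\big),\qquad|\bm k|=1 .
\]
By Remark \ref{r:Z}(2), the field is $X_0+S(V_\Lambda+O(\ve))$, where $X_0=\nabla_{\mc Q}\Phi+Z_0$ commutes with $O(3)$. Rotations about $\bm k$ act with weight one on the tangent plane of $\mc N$, and with weight two on its normal plane in $\mc Q$. So $X_0$ vanishes on $\mc N$, and its linearization preserves the normal plane. Diagonalizing $Q$ shows that $\Phi=\frac13\cos(3\operatorname{dist}(q,\mc N))$. The normal linearization is therefore $-3+O(\ve)$.

In tubular coordinates $(\bm k,y)$ the equation now reads
\[
\bm k'=S\big(V^\top(\bm k)+O(\ve+|y|)\big)+O(|y|^2),\qquad y'=-3y+O(\ve|y|+|y|^2+S),
\]
with the corresponding bounds on first derivatives. Here $V^\top$ is the component of $V_\Lambda$ tangent to $\mc N$. On $\mc N$ the metric is $3|d\bm k|^2$, and $\av{e,q}=\sqrt3k_1k_2$. So $V^\top$ is the field induced on lines by the linear map
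\[
\bm k\mapsto\tfrac1{\sqrt3}(k_2,k_1,0)+\tfrac\Lambda2(k_2,-k_1,0),
\]
as in Jeffery's equation \cite{Jef}. This map has eigenvalues $0$ and $\pm(\frac13-\frac14\Lambda^2)^{1/2}$. Its dominant eigenline is a hyperbolic sink of $V^\top$.

We solve $y'=0$ for $y=y(\bm k)$, which is $O(S)$ in $C^1$. The remaining equation is $V^\top(\bm k)+O(\ve+S)=0$, and it has a solution near that sink. The Jacobian at this equilibrium is
\[
\begin{pmatrix}S\big(DV^\top+O(\ve+S)\big)&O(S)\\O(S)&-3+O(\ve+S)\end{pmatrix}.
\]
Two of its eigenvalues are near $-3$. The other two, divided by $S$, are near those of $DV^\top$. This gives a hyperbolic sink when $S$ and $\ve$ are small, and completes the proof of Theorem \ref{t:all}. \qed

\begin{remark}
In simple shear the membrane does circulate in these steady states. If it were at rest relative to $\bm c$, then $\bm U$ would be a rigid motion with angular speed $\omega$. The force and torque of $\bm g_E$ are $O(\ve)$, so pairing \eqref{e:bdry} with $\bm U$ would give $\omega\leq C\ve s$. This is false when $\omega=s$.
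\end{remark}

\section{Conclusion and Future Outlook}
The singularity of the tension problem at the sphere can be removed by relaxing the constraint and rescaling the shape, uniformly in the viscosity contrast. In weak flows this reduces the free boundary problem exactly to a flow on a circle or a four-sphere. The reduction yields stable tank-treading, trembling and tumbling in three dimensions, and a complete classification of the solutions of Theorem \ref{t:manifold} in two. For $\Lambda\leq\Lambda_0<1$, stable tank-treading persists at all flow strengths.

Several questions remain open. We have not shown that the cycle in Theorem \ref{t:3d}(2) is unique, or that it is stable outside the ranges in (3) and (4). Nor have we classified the attractors without mirror symmetry. These are now questions about the ordinary differential equation \eqref{e:3d}. Oscillations at large $\chi$ need a new idea, because the tension is then strongly negative during part of each period and high harmonics are amplified. Vesicles far from the sphere are beyond the present method.

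\appendix

\section{The Operators $N_1$ and $N_2$}\label{a:dtn}

\begin{proof}[Proof of Lemma \ref{l:dtn}]
Fix a bounded extension operator from $H^{m+1}(\Sp)$ to functions in $H^{m+3/2}(\R^d)$ supported in $\frac12<|\bm x|<\frac32$. Apply it to $((1+d\rho)^{1/d}-1)\theta$ and add the identity. For small $\rho$ this gives a diffeomorphism that takes $\Sp$ to $\Gamma_\rho$. The pulled back Stokes operators have coefficients that are analytic in $\rho$ with values in $H^{m+1/2}_{\rm loc}$. These coefficients are multipliers on $H^{m-1/2}$ and $H^{m-3/2}$.

In the ball, consider the map
\[
(\bm u,p,k_0)\mapsto\Big(\nabla\cdot\Sigma,\ \nabla\cdot\bm u-k_0,\ \bm u|_\Gamma,\ \int_{\Omega_1}p\Big)
\]
from $H^{m+1/2}\times H^{m-1/2}\times\R$ to $H^{m-3/2}\times H^{m-1/2}\times H^m\times\R$. At $\rho=0$ it is an isomorphism, by \cite[Chapter IV]{Gal} and interpolation.

In the exterior, take the space of pairs $(\bm u,p)$ that lie in $H^{m+1/2}\times H^{m-1/2}$ on $1<|\bm x|<3$, solve the homogeneous Stokes system for $|\bm x|>2$, and have the prescribed behavior at infinity. It is complete in the norm of the annulus. At $\rho=0$, the map to $(\nabla\cdot\Sigma,\nabla\cdot\bm u,\bm u|_\Gamma)$ is an isomorphism onto the data supported in $|\bm x|\leq2$ \cite[Chapter V]{Gal}.

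The inverses of both maps are therefore analytic for small $\rho$, and so are the tractions. Green's formula gives symmetry and
\[
\int_\Gamma\bm U\cdot N_i\bm U=\frac12\int_{\Omega_i}|\nabla\bm u+\nabla\bm u^T|^2,
\]
with the extra term $|\int_\Gamma\bm U|^2$ when $i=d=2$. Korn's inequality on a bounded region gives coercivity modulo $\mc R$. A rigid motion with the prescribed behavior at infinity is zero if $d=3$ and constant if $d=2$. So the form of $N_2$ has no kernel, and it is coercive.
\end{proof}

\section{Some Calculus on the Unit Sphere}\label{a:calc}

\subsection{Mobility of the second harmonics}
Let $Q$ be symmetric and traceless, $Y=\theta\cdot Q\theta$, and $\hat Y=|\bm x|^{-d-2}\bm x\cdot Q\bm x$. Since $Q\theta=Y\theta+\frac12\nabla_\Sp Y$, we have
\[
\bm U_Y=\tfrac1dY\theta+\tfrac{d-1}dQ\theta,\qquad\av{Y\theta,\bm U_Y}=\norm Y^2,\qquad\av{Q\theta,\bm U_Y}=\tfrac{d+1}2\norm Y^2 .
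\]
We use four classical solutions of the Stokes system, of Lamb's type:
\[
\begin{array}{l|l|l}
\bm u&p&\Sigma\bm n\text{ on }\Sp\\\hline
\bm u_1=Q\bm x&0&2Q\theta\\
\bm u_2=(d+2)|\bm x|^2Q\bm x-2(\bm x\cdot Q\bm x)\bm x&d(d+4)\,\bm x\cdot Q\bm x&4(d+1)Q\theta-(d^2+2d+4)Y\theta\\
\bm u_3=\hat Y\bm x&2\hat Y&2Q\theta-2(d+1)Y\theta\\
\bm u_4=\nabla\hat Y&0&-2(d+1)\big(2Q\theta-(d+2)Y\theta\big)
\end{array}
\]
The field $\bm U_Y$ is the trace of $\frac32\bm u_1-\frac1{2d}\bm u_2$ and also of $\frac{d+1}2\bm u_3+\frac{d-1}{2d}\bm u_4$. Hence
\[
\alpha_2=\frac{2d^2+d+2}{2d},\qquad\alpha_2'=\frac{(d+1)(d^2-d+2)}{2d},
\]
and $\mu\alpha_2+\alpha_2'$ is the number $\eta$ in \eqref{e:param}.

Next, $Q\theta$ is the trace of $\frac{d+2}2\bm u_3+\frac12\bm u_4$, which gives $N_2(Q\theta)=d\,Q\theta$. So $\bm g_E=(d+2)E\theta$ on $\Sp$. Testing \eqref{e:relaxed} with $\bm U_Y$ for $Y=2\theta_1\theta_2$ yields
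\[
\eta\,\mc P_0\,\mc U(0,\nu)\bm g_E=\tfrac12(d+1)(d+2)\,Y=be .
\]
Here we used that $\norm Y^2$ equals $\pi$ if $d=2$ and $16\pi/15$ if $d=3$.

\subsection{The cubic term of the energy}
The restriction of $\mc E_3$ to $\mc H$ is a cubic form invariant under rotations. For $d=2$ it vanishes, since rotation by $\pi/2$ sends $q$ to $-q$. For $d=3$ it is a multiple of $\det Q$, and we find the multiple from spheroids.

Take the spheroid with the volume of the unit ball whose ratio of polar to equatorial axis is $\sqrt{1+t}$. Let $k_1,k_2$ be its principal curvatures. By Gauss--Bonnet, $W=8\pi+\frac12\int_\Gamma(k_1-k_2)^2$. With $y=1-x^2$, we find
\begin{align*}
|\Gamma|&=2\pi(1+t)^{-1/3}\int_{-1}^1(1+ty)^{1/2}dx=4\pi+\frac{8\pi}{45}t^2-\frac{544\pi}{2835}t^3+O(t^4),\\
W&=8\pi+\pi t^2(1+t)\int_{-1}^1y^2(1+ty)^{-5/2}dx=8\pi+\frac{16\pi}{15}t^2-\frac{128\pi}{105}t^3+O(t^4).
\end{align*}
Thus $\mc E=W-6|\Gamma|=-16\pi-\frac{64\pi}{945}t^3+O(t^4)$.

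The spheroid is $\Gamma_\rho$ with $\rho=tY+O(t^2)$, where $Y\in\mc H$ is prolate. The expansion of the area gives $\norm Y^2=4\pi/45$. Since $Y$ lies in the kernel of the Hessian of $\mc E$, the $O(t^2)$ part of $\rho$ does not affect the $t^3$ term. So $\mc E_3(Y)=-64\pi/945$. Because $\Phi(Y)=\frac13\norm Y^3$, we conclude that $\mc E_3=-c_*\Phi$ with
\[
c_*=3\cdot\frac{64\pi}{945}\Big(\frac{45}{4\pi}\Big)^{3/2}=\frac{24}7\sqrt{\frac5\pi}.
\]
The resulting values of $S$ and $\Lambda$ agree with those of \cite{LTV1}, where the excess area $2\ve^2$ is denoted by $\Delta$.

\begin{thebibliography}{99}

\bibitem{DKS} J. Deschamps, V. Kantsler and V. Steinberg, Phase diagram of single vesicle dynamical states in shear flow, \emph{Phys. Rev. Lett.} 102 (2009), 118105.

\bibitem{ES} J. Escher and G. Simonett, A center manifold analysis for the Mullins--Sekerka model, \emph{J. Differential Equations} 143 (1998), 267--292.

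\bibitem{FBM} A. Farutin, T. Biben and C. Misbah, Analytical progress in the theory of vesicles under linear flow, \emph{Phys. Rev. E} 81 (2010), 061904.

\bibitem{FLSG} R. Finken, A. Lamura, U. Seifert and G. Gompper, Two-dimensional fluctuating vesicles in linear shear flow, \emph{Eur. Phys. J. E} 25 (2008), 309--321.

\bibitem{Gal} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GKM} E. Garc\'ia-Ju\'arez, P.-C. Kuo and Y. Mori, The immersed inextensible interface problem in 2D Stokes flow, arXiv:2405.02446.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{Jef} G. B. Jeffery, The motion of ellipsoidal particles immersed in a viscous fluid, \emph{Proc. Roy. Soc. London A} 102 (1922), 161--179.

\bibitem{KS} V. Kantsler and V. Steinberg, Transition to tumbling and two regimes of tumbling motion of a vesicle in shear flow, \emph{Phys. Rev. Lett.} 96 (2006), 036001.

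\bibitem{KFM} B. Kaoui, A. Farutin and C. Misbah, Vesicles under simple shear flow: elucidating the role of relevant control parameters, \emph{Phys. Rev. E} 80 (2009), 061905.

\bibitem{KeS} S. R. Keller and R. Skalak, Motion of a tank-treading ellipsoidal particle in a shear flow, \emph{J. Fluid Mech.} 120 (1982), 27--47.

\bibitem{KL} M. K\"ohne and D. Lengeler, Local well-posedness for relaxational fluid vesicle dynamics, \emph{J. Evol. Equ.} 18 (2018).

\bibitem{KLMR} P.-C. Kuo, M.-C. Lai, Y. Mori and A. Rodenberg, The tension determination problem for an inextensible interface in 2D Stokes flow, arXiv:2302.05062.

\bibitem{Kuz} Yu. A. Kuznetsov, \emph{Elements of Applied Bifurcation Theory}, 3rd ed., Springer, 2004.

\bibitem{LTV1} V. V. Lebedev, K. S. Turitsyn and S. S. Vergeles, Dynamics of nearly spherical vesicles in an external flow, \emph{Phys. Rev. Lett.} 99 (2007), 218101.

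\bibitem{LTV2} V. V. Lebedev, K. S. Turitsyn and S. S. Vergeles, Nearly spherical vesicles in an external flow, \emph{New J. Phys.} 10 (2008), 043044.

\bibitem{Len} D. Lengeler, Asymptotic stability of local Helfrich minimizers, arXiv:1510.01521.

\bibitem{Lun} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{Mis} C. Misbah, Vacillating breathing and tumbling of vesicles under shear flow, \emph{Phys. Rev. Lett.} 96 (2006), 028104.

\bibitem{Sei} U. Seifert, Fluid membranes in hydrodynamic flow fields: formalism and an application to fluctuating quasispherical vesicles in shear flow, \emph{Eur. Phys. J. B} 8 (1999), 405--415.

\bibitem{VG} P. M. Vlahovska and R. S. Gracia, Dynamics of a viscous vesicle in linear flows, \emph{Phys. Rev. E} 75 (2007), 016313.

\bibitem{Zhou} H. Zhou, Open inextensible filaments in planar Stokes flow: well-posedness, endpoint asymptotics, and straightening, arXiv:2609.10480.

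\end{thebibliography}

\end{document}
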